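\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\D}{\mathcal{D}_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Hamilton cycles and perfect matchings in the KPKVB model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KPKVB model is a random geometric graph on $n$ points of a hyperbolic disk, with two parameters $\alpha,\nu>0$. Fountoulakis, Mitsche, M\"uller and Schepers proved that, for each $\alpha<1/2$, with high probability it has no perfect matching when $\nu$ is small and has a Hamilton cycle when $\nu$ is large.

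We give a short, self-contained proof of their theorem. The Hamilton cycle comes from Hall's marriage theorem and a single union bound. The argument works for all $\nu\geq 300$, whatever the value of $\alpha\leq 1/2$. In particular it answers their question about the critical case $\alpha=1/2$.
\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} visits every vertex of a graph exactly once. A \emph{near perfect matching} is a set of pairwise disjoint edges that misses at most one vertex; when the number of vertices is even, this is a \emph{perfect matching}. Taking alternate edges of a Hamilton cycle gives a near perfect matching.

The question of when a random graph contains these structures has a long history, both for the Erd\H{o}s--R\'enyi model~\cite{Posa,KS} and for random geometric graphs in the Euclidean plane~\cite{DMP,BBKMW}. This paper concerns the hyperbolic model of complex networks due to Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}, known as the \emph{KPKVB model} or the \emph{random hyperbolic graph}.

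\subsection*{The KPKVB model}

Fix $\alpha,\nu>0$, and for $n>\nu$ put $R=2\ln(n/\nu)$. We describe points of the hyperbolic plane of curvature $-1$ by polar coordinates $(r,\theta)$, with $\theta$ in the circle $\R/2\pi\Z$, and we write $\dH$ for hyperbolic distance. Let $\mu$ be the probability measure on the disk $\D=\{(r,\theta):r<R\}$ with density
\[
\frac{\alpha\sinh\alpha r}{2\pi(\cosh\alpha R-1)}\,dr\,d\theta .
\]
The graph $G(n;\alpha,\nu)$ has as its vertex set $V$ a sample of $n$ independent points from $\mu$. Two vertices are adjacent when their distance is at most $R$. All asymptotics are for $n\to\infty$ with $\alpha$ and $\nu$ fixed, and \emph{a.a.s.} means with probability $1-o(1)$.

Gugelmann, Panagiotou and Peter~\cite{GPP} determined the degree distribution for $\alpha>1/2$. In that range there are a.a.s.\ linearly many isolated vertices, which rules out a near perfect matching. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that the graph is a.a.s.\ connected when $\alpha<1/2$, and that for $\alpha=1/2$ it is a.a.s.\ connected exactly when $\nu\geq\pi$.

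Fountoulakis, Mitsche, M\"uller and Schepers~\cite{FMMS} then proved that for each $\alpha<1/2$ there are positive constants $\nu_0(\alpha)$ and $\nu_1(\alpha)$ such that a.a.s.\ there is no near perfect matching if $\nu<\nu_0(\alpha)$, and a.a.s.\ there is a Hamilton cycle if $\nu>\nu_1(\alpha)$. They work in a poissonised model. For small $\nu$ they use the Campbell--Mecke formula to compute moments of the number of vertices near the boundary with no neighbour near the boundary. For large $\nu$ they tile the disk in dyadic layers and merge cycles layer by layer. This process is controlled by recursively defined ``demand'' variables, whose tails are bounded by induction. We know of no other proof in the literature.

\subsection*{Our results}

We prove the theorem of~\cite{FMMS} in the following explicit form.

\begin{thm}\label{thm:main}
Let $0<\alpha\leq 1/2$.
\begin{enumerate}
\item[(i)] If $0<\nu\leq\frac14e^{-1/\alpha}$, then a.a.s.\ $G(n;\alpha,\nu)$ has no near perfect matching, and hence no Hamilton cycle.
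\item[(ii)] If $\nu\geq 300$, then a.a.s.\ $G(n;\alpha,\nu)$ has a Hamilton cycle.
\end{enumerate}
\end{thm}

The proof needs no poissonisation, no cycle merging and no induction. Its only ingredients are the hyperbolic law of cosines, the inequalities of Markov and Chebyshev, and Hall's theorem.

The statement also goes slightly beyond~\cite{FMMS}. The constant in (ii), which we have not optimised, does not depend on $\alpha$. Moreover $\alpha=1/2$ is allowed, which answers a question from the introduction of~\cite{FMMS}. We do not address the conjecture made there that the transition in $\nu$ is sharp.

\medskip

\textbf{Outline of proof.}
For (i), every edge has an endpoint far from the boundary or joins two vertices at a very small angle. The number of such vertices plus the number of such pairs is a sum of pairwise independent indicators, and Chebyshev's inequality keeps it below $(n-1)/2$.

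For (ii), we cover the disk by overlapping regions $U_0,\dots,U_{m-1}$ so that any two cyclically consecutive regions together span a clique. If each region can be given a vertex of its own, then a Hamilton cycle is obtained by visiting the regions in order. Hall's condition for this is checked by a union bound over sets of regions, each set being encoded by its gaps.

Several ideas are borrowed. The cut at radius $R-1/\alpha$ in (i) is taken from~\cite{FMMS}. So is the principle behind (ii), that a vertex at radius $r$ can link up a sector of angle about $e^{-r/2}$. Our geometric lemma is a crude form of standard estimates, see~\cite{GPP}. Building a Hamilton cycle by touring cliques is familiar from the Euclidean setting~\cite{DMP,BBKMW}, and the union bound is of Peierls type. What is new here is the choice of the regions and the reduction to Hall's condition for them.

\section{Preliminaries}

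\subsection{Probabilistic preliminaries}

Under $\mu$ the coordinates $r$ and $\theta$ are independent, and $\theta$ is uniform. Since $\cosh x-1=\frac12e^x(1-e^{-x})^2$, for $0\leq y\leq R$ we have
\[
\mu(r\leq R-y)=\frac{\cosh\alpha(R-y)-1}{\cosh\alpha R-1}
=e^{-\alpha y}\left(\frac{1-e^{-\alpha(R-y)}}{1-e^{-\alpha R}}\right)^2,
\]
and therefore
\begin{equation}\label{eq:radial}
e^{-\alpha y}\bigl(1-e^{-\alpha(R-y)}\bigr)^2\;\leq\;\mu(r\leq R-y)\;\leq\;e^{-\alpha y}.
\end{equation}
For measurable $A\subseteq\D$ the count $|V\cap A|$ is binomial, so Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pee(|V\cap A|<k)\leq 2^k\,\E\,2^{-|V\cap A|}=2^k\bigl(1-\mu(A)/2\bigr)^n\leq 2^ke^{-n\mu(A)/2}.
\end{equation}

\subsection{Geometric preliminaries}

Let $p=(r,\theta)$ and $p'=(r',\theta')$ have \emph{angular distance} $\varphi\in[0,\pi]$, that is, let $\varphi$ be the distance from $\theta$ to $\theta'$ on the circle. The hyperbolic law of cosines states that $\cosh\dH(p,p')=\cosh r\cosh r'-\sinh r\sinh r'\cos\varphi$. In half-angle form this reads
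\begin{equation}\label{eq:cos}
\sinh^2\frac{\dH(p,p')}{2}=\sinh^2\frac{r-r'}{2}+\sinh r\,\sinh r'\,\sin^2\frac{\varphi}{2}.
\end{equation}

\begin{lemma}\label{lem:geo}
Let $p,p'$ and $\varphi$ be as above, with $r\leq r'<R$.
\begin{enumerate}
\item[(a)] If $\dH(p,p')\leq R$, then $\varphi\sinh r\leq\pi\sinh(R/2)$.
\item[(b)] If $\varphi\leq e^{-r/2}$, then $\dH(p,p')\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:cos}, $\sinh(R/2)\geq\sinh r\,\sin(\varphi/2)\geq(\varphi/\pi)\sinh r$.

(b) Let $p''=(r,\theta')$. By~\eqref{eq:cos},
\[
\sinh\frac{\dH(p,p'')}{2}=\sinh r\,\sin\frac\varphi2\leq\varphi\cosh\frac r2\,\sinh\frac r2\leq\sinh\frac r2 ,
\]
because $\cosh(r/2)\leq e^{r/2}$. Thus $\dH(p,p'')\leq r$. As $\dH(p'',p')=r'-r$, the triangle inequality gives $\dH(p,p')\leq r'<R$.
\end{proof}

\section{Non-existence of near perfect matchings for small $\nu$}

We begin with part (i) of Theorem~\ref{thm:main}.

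\begin{thm}\label{thm:small}
If $\alpha>0$ and $0<\nu\leq\frac14e^{-1/\alpha}$, then $G(n;\alpha,\nu)$ has a near perfect matching with probability $O(1/n)$.
\end{thm}

\begin{proof}
Let $n$ be large, and put $s=1/\alpha$ and
\[
q=\frac{\sinh(R/2)}{\sinh(R-s)}=(1+o(1))\frac{e^s\nu}{n}\leq\frac{1+o(1)}{4n}.
\]
Let $X$ count the vertices with $r\leq R-s$, and let $Y$ count the unordered pairs of vertices at angular distance at most $\pi q$. By Lemma~\ref{lem:geo}(a), an edge with no endpoint counted by $X$ is a pair counted by $Y$. Hence no matching has more than $X+Y$ edges.

Each pair is counted by $Y$ with probability $q$. Together with~\eqref{eq:radial}, this shows that for large $n$
\[
\E(X+Y)\leq\frac ne+\binom n2q\leq\Bigl(\frac1e+\frac18+o(1)\Bigr)n\leq0.495\,n.
\]

The indicators that make up $X+Y$ are pairwise independent. Indeed, the radii are independent of each other and of the angles, and disjoint pairs involve different angles. If two pairs share a vertex, then conditionally on its angle they are counted independently, each with probability $q$. So $\Var(X+Y)\leq\E(X+Y)\leq n$, and Chebyshev's inequality gives $\Pee\bigl(X+Y\geq(n-1)/2\bigr)=O(1/n)$. This suffices, since a near perfect matching has at least $(n-1)/2$ edges.
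\end{proof}

\section{Existence of Hamilton cycles for large $\nu$}

It remains to prove part (ii) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:large}
If $0<\alpha\leq1/2$ and $\nu\geq300$, then $G(n;\alpha,\nu)$ has a Hamilton cycle with probability $1-O(1/n)$.
\end{thm}

\subsection{A covering by cliques}

Put
\[
m=\lceil4\pi n/\nu\rceil\qquad\text{and}\qquad h=\frac{2\pi}{m}\leq\frac12e^{-R/2}.
\]
For $j\in\Z_m=\{0,\dots,m-1\}$, with addition modulo $m$, define
\[
U_j=\Bigl\{(r,\theta)\in\D:\ \theta\in\bigl[\,jh,\ jh+\tfrac12e^{-r/2}\,\bigr]\Bigr\}.
\]
Here and below, intervals of angles are read as arcs of $\R/2\pi\Z$. For $J\subseteq\Z_m$ we write $U_J=\bigcup_{j\in J}U_j$.

\begin{lemma}\label{lem:clique}
The regions $U_j$ cover $\D$, and any two points of $U_j\cup U_{j+1}$ are at distance at most $R$.
\end{lemma}

\begin{proof}
Every point of $\D$ satisfies $h\leq\frac12e^{-r/2}$, so it lies in $U_j$ if its angle is in $[jh,(j+1)h)$. Next, take two points of $U_j\cup U_{j+1}$ with radii $r\leq r'$. Both of their angles lie in the arc $[\,jh,\ jh+h+\frac12e^{-r/2}\,]$, whose length is at most $e^{-r/2}$. Now apply Lemma~\ref{lem:geo}(b).
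\end{proof}

\subsection{From Hall's condition to a Hamilton cycle}

Hall's theorem~\cite{Hall} states that finite sets $A_0,\dots,A_{m-1}$ have distinct representatives $a_j\in A_j$ if and only if $|\bigcup_{j\in J}A_j|\geq|J|$ for every set $J$ of indices.

\begin{lemma}\label{lem:hall}
If $|V\cap U_J|\geq|J|$ for every $J\subseteq\Z_m$, then $G(n;\alpha,\nu)$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
By Hall's theorem there are distinct vertices $v_j\in V\cap U_j$, $j\in\Z_m$. Assign $v_j$ to $U_j$, and assign each remaining vertex to any one region containing it. This partitions $V$ into nonempty classes $V_j\subseteq U_j$. List the vertices of $V_0$ in any order, then those of $V_1$, and so on up to $V_{m-1}$. Any two cyclically consecutive vertices of the list lie in some $U_j\cup U_{j+1}$, so they are adjacent by Lemma~\ref{lem:clique}. As $n\geq m\geq3$, the list is a Hamilton cycle.
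\end{proof}

\subsection{Verifying Hall's condition}

The \emph{gaps} of a nonempty set $J=\{j_1<\dots<j_k\}\subseteq\Z_m$ are the positive integers $g_i=j_{i+1}-j_i$, $1\leq i\leq k$, where $j_{k+1}=j_1+m$. They sum to $m$, and together with $j_1$ they determine $J$.

\begin{lemma}\label{lem:mass}
Let $0<\alpha\leq1/2$ and $\nu\geq300$, and let $n$ be sufficiently large. Then every nonempty $J\subseteq\Z_m$, with gaps $g_1,\dots,g_k$, satisfies
\[
n\mu(U_J)\geq10\sum_{i=1}^k\ln(1+g_i).
\]
\end{lemma}

\begin{proof}
For $j\in\Z_m$ and an integer $t$ with $1\leq t\leq\sqrt m$, consider the box
\[
B_{j,t}=\bigl\{(r,\theta)\in\D:\ (j+t-1)h\leq\theta<(j+t)h,\ \ r\leq R-2\ln t\bigr\}.
\]
Its points satisfy $\frac12e^{-r/2}\geq\frac t2e^{-R/2}\geq th$, so $B_{j,t}\subseteq U_j$. We apply~\eqref{eq:radial} with $y=2\ln t$. Since $y\leq\ln m=R/2+O(1)$, we obtain, uniformly in $j$ and $t$,
\[
n\mu(B_{j,t})\geq(1-o(1))\,\frac nm\,t^{-2\alpha}\geq(1-o(1))\,\frac{\nu}{4\pi t}\geq\frac{20}{t}.
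\]
Here we used $2\alpha\leq1$ and $300/(4\pi)>23$.

The boxes $B_{j_i,t}$ with $1\leq i\leq k$ and $1\leq t\leq\sqrt{g_i}$ lie in pairwise disjoint sectors, because $j_i\leq j_i+t-1<j_{i+1}$. Hence
\[
n\mu(U_J)\geq\sum_{i=1}^k\sum_{t=1}^{\lfloor\sqrt{g_i}\rfloor}\frac{20}{t}
\geq20\sum_{i=1}^k\ln\bigl(1+\lfloor\sqrt{g_i}\rfloor\bigr)
\geq10\sum_{i=1}^k\ln(1+g_i).
\]
The last step holds because the integer $(1+\lfloor\sqrt{g_i}\rfloor)^2$ exceeds $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $n$ be large, and let $J\subseteq\Z_m$ be nonempty, with gaps $g_1,\dots,g_k$. We have $\prod_i(1+g_i)\geq\sum_ig_i=m$, so~\eqref{eq:tail} and Lemma~\ref{lem:mass} give
\[
\Pee\bigl(|V\cap U_J|<|J|\bigr)\leq\prod_{i=1}^k\frac{2}{(1+g_i)^5}\leq\frac1{m^2}\prod_{i=1}^k\frac{2}{(1+g_i)^3}.
\]
Note also that
\[
\sum_{g\geq1}\frac2{(1+g)^3}\leq\sum_{g\geq1}\frac{2}{g(g+1)(g+2)}=\frac12 .
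\]
Now sum over the at most $m$ values of $j_1$ and over all finite sequences $g_1,\dots,g_k$ of positive integers. The probability that $|V\cap U_J|<|J|$ for some $J$ is at most
\[
m\cdot\frac1{m^2}\sum_{k\geq1}\Bigl(\sum_{g\geq1}\frac2{(1+g)^3}\Bigr)^k\leq\frac1m\sum_{k\geq1}2^{-k}=\frac1m=O(1/n).
\]
Outside this event, Lemma~\ref{lem:hall} provides a Hamilton cycle.
\end{proof}

\end{document}
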